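\documentclass[11pt, a4paper]{amsart}

\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand\ZZ{\mathbb{Z}}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\GG{\mathbb{G}}
\newcommand\cA{\mathcal{A}}
\newcommand\cH{\mathcal{H}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\one{\mathbf{1}}

\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}

\numberwithin{equation}{section}

\title[Sheaves of arbitrary rank on a two-dimensional torus]
{The zeta function of the moduli of sheaves\\ of arbitrary rank\\
on an arbitrary two-dimensional torus}
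\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kassel and Reutenauer found the coefficients of the polynomial which counts the $\FF_q$-points
of the Hilbert scheme of $n$ points on the split two-dimensional torus.
This Hilbert scheme is the rank one case of the moduli of torsion-free sheaves on a toric surface
which are trivial on each boundary curve.
We count these sheaves in every rank $r$ and for each of the seven two-dimensional tori over $\FF_q$,
and we deduce the corresponding zeta functions.
For the split torus we give an arithmetical formula for all coefficients of the counting polynomial,
and we show that the zeta function has $n^{r-1+o(1)}$ zeros and poles.
The positivity theorem of Kassel and Reutenauer persists in rank two,
where the coefficients are read off from the divisors of $2n$. It fails in every higher rank.
\end{abstract}

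\maketitle

\section{Introduction}

Fix a finite field $\FF_q$, and let $C_n(q)$ count the ideals of codimension $n$ in $\FF_q[x^{\pm1},y^{\pm1}]$,
that is, the rational points of the Hilbert scheme of $n$ points on the split torus $\GG_m^2$.
Kassel and Reutenauer \cite{KR1,KR2} determined the polynomial $C_n(q)$ completely. They proved the following.
\begin{itemize}
\item[(i)] The coefficient of $q^{n\pm i}$ in $C_n(q)$ is a signed count of the solutions $k\geq1$ of
$n=k(k+2i\pm1)/2$. This gives the zeta function of the Hilbert scheme.
\item[(ii)] The coefficients of $C_n(q)/(q-1)^2$ are non-negative. They add up to the sum $\sigma(n)$ of the divisors of $n$.
\end{itemize}
In \cite{KR3} they rewrote these formulas as sums over the odd divisors of $n$.

These results concern the \emph{split} torus and sheaves of \emph{rank one}. Our purpose is to remove both restrictions.

A two-dimensional torus $T$ over $\FF_q$ is given by the action of Frobenius on its character lattice,
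hence by a conjugacy class of elements $\gamma\in\GL_2(\ZZ)$ of finite order.
There are seven classes: the identity, the rotations of order $2,3,4,6$, and two classes of reflections.
Let $S$ be a smooth projective equivariant compactification of $T$.
Call a torsion-free sheaf of rank $r$ on $S$ \emph{admissible} if its restriction to each geometric
component of $S\setminus T$ is the trivial bundle of rank $r$. We set
\begin{equation*}
C^\gamma_{n,r}(q)=|\GL_r(\FF_q)|\,\sum_E\frac1{|\Aut E|}\,,
\end{equation*}
where $E$ runs over the isomorphism classes of admissible sheaves of rank $r$ with $c_2(E)=n$.
This is an integer which does not depend on $S$ (see Proposition~\ref{prop-matrices}).

The admissible sheaves of rank one are the ideal sheaves of the finite subschemes of $T$,
so $C^\gamma_{n,1}(q)$ counts the points of the Hilbert scheme of $T$.
When $\gamma=1$ we write $C_{n,r}(q)$; thus $C_{n,1}(q)=C_n(q)$.
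Taking $S=\PP^2$, one sees that $C_{n,r}(q)$ counts the points of a smooth variety $H_{n,r}$ of dimension $2rn$.
It is the open subset of the moduli space of framed sheaves on $\PP^2$ (see \cite{Na})
where neither coordinate axis is a jumping line.

Throughout the paper we put
\[
p=q^{-1},\qquad \varepsilon=\det\gamma,\qquad b=\varepsilon p,\qquad (a;p)_k=\prod_{0\leq i<k}(1-ap^i).
\]
To a partition $\lambda$ with cells $(i,j)$, $1\leq j\leq\lambda_i$, we attach the products
\begin{equation*}
w_\lambda=\prod_{h}\frac{\det(q^h-\gamma)}{(q^h-1)(q^h-\varepsilon)}
\quad\text{and}\quad
R_\lambda(z)=\prod_{(i,j)\in\lambda}\frac{1-zq^jb^i}{1-zq^jb^{i-1}}\,,
\end{equation*}
where $h$ runs over the hook lengths of the cells. Note that $w_\lambda=1$ if $\gamma$ is the identity or a reflection.
Writing $[z^j]$ for the coefficient of $z^j$, we set
\begin{equation}\label{def-f}
f_{\lambda,r}=\sum_{j=0}^r\frac{(p;p)_r}{(p;p)_{r-j}}\,[z^j]R_\lambda(z)
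=(p;p)_r\,[z^r]\frac{R_\lambda(z)}{(z;p)_\infty}\,.
\end{equation}

The first theorem covers all tori and all ranks.

\begin{theorem}\label{th-gf}
For every two-dimensional torus over $\FF_q$ and every $r\geq1$,
\begin{equation*}
1+\sum_{n\geq1}\frac{C^\gamma_{n,r}(q)}{q^{rn}}\,t^n
=\frac{\sum_\lambda w_\lambda\,f_{\lambda,r}\,t^{|\lambda|}}{\sum_\lambda w_\lambda\,t^{|\lambda|}}\,,
\end{equation*}
where the sums run over all partitions.
\end{theorem}

For the split torus almost all terms cancel. To describe the result, call \emph{configuration}
a finite set of triples of integers $(m_i,k_i,e_i)$ such that the $m_i$ are distinct,
$k_i,e_i\geq1$, and $e_i=1$ whenever $m_i\leq0$.
Put $\ell=\sum_{m_i>0}k_i-\sum_{m_i\leq0}k_i$.
The \emph{size}, \emph{order}, \emph{exponent} and \emph{sign} of the configuration are respectively
\[
\frac{\ell(\ell-1)}2+\sum_ik_i|m_i|,\qquad\sum_ie_i,\qquad\sum_ie_im_i,\qquad(-1)^{\ell+\#\{i\,:\,m_i>0\}}.
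\]
Let $D_{n,j}(q)$ be the sum of the monomials $\mathrm{sign}\cdot q^{\mathrm{exponent}}$
over the finitely many configurations of size $n$ and order $j$.

\begin{theorem}\label{th-coeff}
For all $n,r\geq1$,
\begin{equation*}
C_{n,r}(q)=q^{rn}\sum_{j=1}^r(1-q^{-r})(1-q^{1-r})\cdots(1-q^{j-1-r})\,D_{n,j}(q).
\end{equation*}
\end{theorem}

A configuration of order one is a single triple $(m,k,1)$. Its size is $k(k+2m-1)/2$ if $m>0$
and $k(k+2|m|+1)/2$ otherwise. The case $r=1$ is therefore exactly \cite[Th.\,1.1]{KR2}.
For general $r$ the formula has $n^{r-1+o(1)}$ terms, and Theorem~\ref{th-growth} shows that
no expression of $C_{n,r}(q)$ as a sum of monomials $\pm q^i$ can lower this exponent.

The third theorem determines how far the positivity in (ii) extends. Set
\[
P_{n,r}(q)=\frac{C_{n,r}(q)}{(q-1)(q^r-1)}\,.
\]

\begin{theorem}\label{th-pos}
Let $n,r\geq1$.

(a) $P_{n,r}(q)$ is a polynomial with integer coefficients, and $P_{n,r}(1)=\sigma(n)$.

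(b) In rank two, $P_{n,2}(q)=q^{2n-2}\sum_{de=2n}a(d,e)\,q^{d-e}$, where $d,e\geq1$ and
\begin{equation*}
a(d,e)=\begin{cases}
(d+e)/2&\text{if $d$ and $e$ are even,}\\
(e+1)/2&\text{if $e$ is odd,}\\
(d-1)/2&\text{if $d$ is odd.}
\end{cases}
\end{equation*}

(c) All coefficients of $P_{n,r}(q)$ are non-negative if and only if $r\leq2$ or $n=1$.
\end{theorem}

The first polynomials $P_{n,2}(q)$ are shown in Table~\ref{tableP}.

\begin{table}[ht]
\caption{\emph{The polynomials $P_{n,2}(q)$}}\label{tableP}
\renewcommand\arraystretch{1.25}
\[
\begin{array}{|c||c|c|}
\hline
n&P_{n,2}(q)&P_{n,2}(1)\\
\hline\hline
1&q&1\\ \hline
2&q^5+2q^2&3\\ \hline
3&q^9+q^5+2q^3&4\\ \hline
4&q^{13}+3q^8+3q^4&7\\ \hline
5&q^{17}+2q^{11}+3q^5&6\\ \hline
6&q^{21}+4q^{14}+2q^{11}+q^9+4q^6&12\\ \hline
\end{array}
\]
\end{table}

\begin{rem}
In rank one, G\"ottsche's product formula \cite{Go} gives the generating function for any smooth surface, hence for any torus.
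Mozgovoy \cite{Mo} extended it to Quot schemes, which account for the sheaves whose double dual is trivial.
To our knowledge the numbers $C^\gamma_{n,r}(q)$ have not been computed before for $r\geq2$, even when $\gamma=1$.

The method closest to ours is that of Hausel, Letellier and Rodriguez-Villegas.
They count points of character varieties with the characters of $\GL_n(\FF_q)$,
and they identify $C_n(q)$ with the $E$-polynomial of a character variety of genus one \cite[Th.\,1.2.2]{HLR}.
For non-split tori we combine this method with Shintani descent \cite{Sh} and with spherical functions.
For rotations, the $w_\lambda$ are the weights of the $q$-analogue of the Nekrasov--Okounkov formula (see \cite{RW}).
The proofs of Theorems~\ref{th-coeff} and~\ref{th-pos} use the technique and the results of Bloch and Okounkov \cite{BO}.
\end{rem}

\begin{rem}
For non-split tori Theorem~\ref{th-gf} gives each $C^\gamma_{n,r}(q)$ as a finite sum,
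but we have no analogue of Theorem~\ref{th-coeff}. For rotations no formula of polynomial length can exist.
Indeed, by G\"ottsche's formula, $C^\gamma_{n,1}(1)$ is the coefficient of $t^n$ in
$\prod_{i\geq1}\bigl(1+(2-\tr\gamma)\,t^i/(1-t^i)^2\bigr)$,
which is at least the number of partitions of $n$ into distinct parts.
\end{rem}

Section~\ref{sec-zeta} derives the zeta functions from the above theorems, which are proved in Section~\ref{sec-proofs}.
Section~\ref{sec-growth} deals with the size of the coefficients and with roots of unity.
Appendix~\ref{sec-app} contains an identity for Macdonald polynomials which is used in Section~\ref{ssec-Hall}.

\section{The local zeta function in arbitrary rank}\label{sec-zeta}

Over $\FF_{q^N}$ the torus $T$ corresponds to $\gamma^N$. The local zeta function of our moduli problem is therefore
\[
Z^\gamma_{n,r}(t)=\exp\Bigl(\sum_{N\geq1}C^{\gamma^N}_{n,r}(q^N)\,\frac{t^N}N\Bigr).
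\]
It is the zeta function of the Hilbert scheme of $T$ if $r=1$, and that of $H_{n,r}$ if $\gamma=1$.

\begin{theorem}\label{th-zeta}
Each $C^\gamma_{n,r}(q)$ belongs to $\ZZ[q]$.
Let $m$ be the order of $\gamma$, let $c_i(d)$ be the coefficient of $q^i$ in $C^{\gamma^d}_{n,r}(q)$,
and let $\mu$ be the M\"obius function. Then
\[
Z^\gamma_{n,r}(t)=\prod_{i}\prod_{d|m}\frac1{(1-q^{id}t^d)^{u_{i,d}}}\,,
\qquad\text{where}\quad
u_{i,d}=\frac1d\sum_{e|d}\mu(d/e)\,c_i(e)\in\ZZ.
\]
\end{theorem}

For instance, the zeta function of $H_{2,2}$ is
\[
\frac{(1-q^3t)^2(1-q^4t)^2(1-q^6t)(1-q^7t)}{(1-q^2t)^2(1-q^5t)^3(1-q^8t)}\,.
\]
In particular the functional equation \cite[Cor.\,2.2]{KR2} does not extend to rank two.

\begin{proof}[Proof of Theorem~\ref{th-zeta}]
By Theorem~\ref{th-gf}, $C^\gamma_{n,r}(q)$ is a quotient of elements of $\ZZ[q]$ with monic denominator.
It is an integer for every prime power $q$, so the remainder of the Euclidean division is zero.
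Since $\gamma^N$ is conjugate to $\gamma^{\gcd(N,m)}$, we have $c_i(N)=\sum_{d|\gcd(N,m)}d\,u_{i,d}$.
The product formula follows on taking logarithms.

It remains to see that $u_{i,d}\in\ZZ$.
If $\gamma$ is a reflection, the formulas for $\gamma$ and for $\gamma^2=1$ differ only by the sign of $b$,
so that $c_i(2)\equiv c_i(1)\pmod2$.
If $\varepsilon=1$, expand Theorem~\ref{th-gf} in powers of $p$.
This expresses $c_i(d)$ as a polynomial in $\tr\gamma^d$ with integer coefficients independent of $d$.
Now $d$ divides $\sum_{e|d}\mu(d/e)\tr M^e$ for every integer matrix $M$, in particular for the tensor powers of $\gamma$.
\end{proof}

\section{Proofs}\label{sec-proofs}

Sections~\ref{ssec-matrices} and~\ref{ssec-Hall} prepare the proof of Theorem~\ref{th-gf}.
We denote by $\Bbbk$ an algebraic closure of $\FF_q$, and by $F$ the $q$-th power map,
applied entrywise to vectors and matrices.

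\subsection{From sheaves to matrices}\label{ssec-matrices}

A \emph{quadruple} $\zeta=(X,Y,I,J)$ consists of $X,Y\in\GL_n(\Bbbk)$ and of linear maps
$I\colon\Bbbk^r\to\Bbbk^n$, $J\colon\Bbbk^n\to\Bbbk^r$ such that
\begin{equation}\label{eq-quad}
\kappa:=XYX^{-1}Y^{-1}=1+IJ.
\end{equation}
It is \emph{stable} if $\im I$ generates $\Bbbk^n$ under $X$ and $Y$.
The group $\GL_n\times\GL_r$ acts on quadruples by change of bases, and $\GL_n$ acts freely on the stable ones.

We view $(X,Y)$ as a representation $\rho$ of the free group $\Gamma$ on two letters $\xi,\eta$.
Let $\Phi$ be the group of automorphisms of $\Gamma$ which fix or invert $[\xi,\eta]=\xi\eta\xi^{-1}\eta^{-1}$.
An element $\phi\in\Phi$ sends $(\rho,I,J)$ to $(\rho\phi,I,J)$ in the first case
and to $(\rho\phi,I,-J\kappa^{-1})$ in the second.
The map $\Phi\to\GL_2(\ZZ)$ is onto, since the elements
\[
\phi_1\colon(\xi,\eta)\mapsto(\eta,\xi)\quad\text{and}\quad\phi_2\colon(\xi,\eta)\mapsto(\xi,\eta\xi)
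\]
are sent to generators.
By Nielsen's theorem \cite[Prop.\,I.4.5]{LS} its kernel consists of inner automorphisms,
so it is generated by the conjugation by $[\xi,\eta]$.

Choose $\phi\in\Phi$ whose image is conjugate to $\gamma$. We say that $\zeta$ is \emph{rational} if $F(\zeta)=\phi(\zeta)$.

\begin{prop}\label{prop-matrices}
The number of stable rational quadruples is $|\GL_n(\FF_q)|\,C^\gamma_{n,r}(q)$.
\end{prop}

\begin{proof}
(a) \emph{(The projective plane)}
With $J_0=-JYX$, Equation~\eqref{eq-quad} becomes the ADHM equation $XY-YX+IJ_0=0$.
Consider its stable solutions, with $X,Y$ not necessarily invertible, under the action of $\GL_n\times\GL_r$.
This groupoid is equivalent to that of the torsion-free sheaves of rank $r$ on $\PP^2_\Bbbk$ with $c_2=n$
which are trivial on the line at infinity. See \cite[Th.\,2.1]{Na}, whose proof by Beilinson's spectral sequence works in any characteristic.
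The sheaf $E$ is the cohomology of a monad $\cO(-1)^n\to\cO^{2n+r}\to\cO(1)^n$, given on the affine plane by
\[
v\mapsto\bigl((X-x)v,(Y-y)v,J_0v\bigr),\qquad(v_1,v_2,w)\mapsto(y-Y)v_1+(X-x)v_2+Iw.
\]
Restricting the monad to the line $x=0$, one finds that the cohomology groups of $E(-1)$ on this line
are the kernel and the cokernel of $X$. So $E$ is trivial on this line exactly when $X$ is invertible, and likewise for $Y$.
Hence stable quadruples correspond to admissible sheaves on $\PP^2_\Bbbk$, compatibly with Frobenius.

(b) \emph{(Change of compactification)}
An admissible sheaf is locally free near the boundary, and a vector bundle which is trivial
on the exceptional curve of a blow-up is a pull-back.
So blowing up a fixed point of the torus does not change the groupoid of admissible sheaves over $\Bbbk$.
This groupoid is therefore independent of the compactification, and $\GL_2(\ZZ)=\Aut(\GG_m^2)$ acts on it.
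We claim that each element of $\Phi$ acts as its image in $\GL_2(\ZZ)$, up to natural isomorphism.

Conjugation by $[\xi,\eta]$ sends $\zeta$ to its transform by $(\kappa,1+JI)\in\GL_n\times\GL_r$,
so it is isomorphic to the identity.
The element $\phi_1$ sends $(X,Y,I,J_0)$ to $(Y,X,I,-J_0)$, which amounts to exchanging $x$ and $y$.
The element $\phi_2$ sends it to $(X,YX,I,J_0X)$. The three maps
\[
X,\qquad(v_1,v_2,w)\mapsto(Xv_1,v_2-yv_1,w),\qquad\mathrm{id}
\]
identify the monad of the latter at the point $(x,yx)$ with the monad of $\zeta$ at $(x,y)$.
This gives the required isomorphism over $\GG_m^2$. It preserves the rational sections $s_w=(0,-(X-x)^{-1}Iw,w)$.

To extend it over the boundary, it is enough to check that the $s_w$ trivialize $E$
at the generic point of each boundary curve of each toric blow-up of $\PP^2$.
They trivialize $E$ off the lines $x=x_0$, where $x_0$ is an eigenvalue of $X$.
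In the same way the sections $((Y-y)^{-1}Iw,0,w)$ trivialize $E$ off the lines $y=y_0$, where $y_0$ is an eigenvalue of $Y$.
Each of our generic points lies over one of these two open sets. The transition matrices are
\[
1-J_0(X-x)^{-1}(Y-y)^{-1}I\quad\text{and}\quad1+J_0(Y-y)^{-1}(X-x)^{-1}I.
\]
They have no pole along any boundary curve, because $(X-x)^{-1}$ and $(Y-y)^{-1}$ are regular at $0$ and $\infty$.
This proves the claim.

(c) \emph{(Descent)}
By Galois descent and (b), the admissible sheaves on $S$ correspond to the pairs $(\zeta,g)$ with $\zeta$ stable,
$g\in\GL_n(\Bbbk)\times\GL_r(\Bbbk)$ and $F(\zeta)=g\,\phi(\zeta)$.
(Conventions play no role here, as $\gamma$ is conjugate to its inverse and to its transpose.)
By Lang's theorem we may take $g=1$, and the remaining symmetry group is $\GL_n(\FF_q)\times\GL_r(\FF_q)$.
\end{proof}

We next remove the stability condition. The outcome is a quotient of the kind known for quiver varieties \cite{Ha}.
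For $r\geq0$ let $N_{n,r}$ be the number of all rational quadruples divided by $|\GL_n(\FF_q)|$
(it is finite by Section~\ref{ssec-pf-gf}), and let $\cN_r=\sum_{n\geq0}N_{n,r}\,q^{-rn}t^n$.

\begin{lemma}\label{lem-stable}
We have $1+\sum_{n\geq1}C^\gamma_{n,r}(q)\,q^{-rn}t^n=\cN_r/\cN_0$.
\end{lemma}

\begin{proof}
Let $\zeta$ be rational and let $V'$ be the subspace generated by $\im I$.
The quadruples $\zeta$ and $\phi(\zeta)$ give the same subspace, so $V'$ is defined over $\FF_q$.
Fix $V'$ and a complement $V''$ defined over $\FF_q$, of dimensions $n'$ and $n''$.
The diagonal blocks of $\zeta$ form a stable rational quadruple $\zeta'$ on $V'$
and a rational quadruple $\zeta''$ with $r=0$ on $V''$.
The remaining blocks $X_{12}$, $Y_{12}$ and $J_0''=J_0|_{V''}$ are subject to the linear equation
\[
X'Y_{12}+X_{12}Y''-Y'X_{12}-Y_{12}X''+IJ_0''=0.
\]
The left-hand side is a surjective map to $\mathrm{Hom}(V'',V')$.
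Indeed, a map $V'\to V''$ orthogonal to its image for the trace pairing commutes with $X$ and $Y$ and kills $\im I$, so it is zero.
The solutions thus form a vector space $L(\zeta',\zeta'')$ of dimension $n'n''+rn''$.

Both $\phi$ and $F$ map this space bijectively onto $L(F\zeta',F\zeta'')$, the first linearly and the second semilinearly.
By Lang's theorem they agree at exactly $q^{n'n''+rn''}$ points.
The number of choices for $V'$ is $q^{-n'n''}|\GL_n(\FF_q)|/|\GL_{n'}(\FF_q)\times\GL_{n''}(\FF_q)|$.
Hence $N_{n,r}=\sum_{n'+n''=n}C^\gamma_{n',r}(q)\,q^{rn''}N_{n'',0}$, with $C^\gamma_{0,r}(q)=1$.
\end{proof}

\subsection{A computation in a Hall algebra}\label{ssec-Hall}

Put $\Sigma=\{0,1\}$ if $\varepsilon=1$. If $\varepsilon=-1$, fix $\vartheta\in\FF_{q^2}\setminus\FF_q$ and put $\Sigma=\{\vartheta,\vartheta^q\}$.
Let $\cA$ be the category of pairs of linear maps $A,B\colon V'\to V$ between finite-dimensional $\FF_q$-vector spaces
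such that $A+xB$ is invertible for $x\in\Sigma$.
By Kronecker's classification of pencils, this is the category of torsion coherent sheaves on $\PP^1\setminus\Sigma$.
When $\varepsilon=1$, its objects are the pairs $(1,\kappa-1)$ with $\kappa\in\GL_n(\FF_q)$, up to conjugation.

Let $\cH_n$ be the space of complex functions on the isomorphism classes of objects with $\dim V=n$,
and let $\one_n\in\cH_n$ be the constant function $1$. The Hall algebra $\cH=\bigoplus_n\cH_n$ has the product and the scalar product
\[
(uv)(M)=\sum_{M'\subset M}u(M')\,v(M/M'),\qquad\langle u,v\rangle=\sum_M\frac{u(M)\overline{v(M)}}{|\Aut M|}\,.
\]
It is a tensor product of classical Hall algebras, one for each closed point of $\PP^1\setminus\Sigma$.
Hence it is commutative, the adjoint $\Delta$ of its multiplication is an algebra homomorphism,
and $\Delta\one_n=\sum_{i+j=n}\one_i\otimes\one_j$ (see \cite[III.3--4]{Ma} or \cite[\S\,10]{Ze}).
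We write $u^\perp$ for the adjoint of the multiplication by $u$.

The scalar product $\langle\one_n,\one_n\rangle$ is $1$ if $\varepsilon=1$ and
$|\GL_n(\FF_{q^2})|/|\GL_n(\FF_q)|^2$ if $\varepsilon=-1$. In both cases it equals $(b;p)_n/(p;p)_n$.
Now let $\Lambda$ be the algebra of symmetric functions, with Macdonald's scalar product for the parameters $(p,b)$.
Its free generators $g_n$ (see \cite[VI.2]{Ma}) have the same norms and coproducts as the $\one_n$.
These data determine the scalar products of all monomials.
So $g_n\mapsto\one_n$ defines an isometric embedding of algebras $\Lambda\subset\cH$.
We denote the Macdonald polynomials by $P_\lambda\in\Lambda$. For $\varepsilon=1$ they are the Schur functions.

Define $\nu_{n,r}\in\cH_n$ as the number of factorizations $B=IJ$ with $J\colon V'\to\FF_q^r$ and $I\colon\FF_q^r\to V$.

\begin{prop}\label{prop-Hall}
Let $u=P_\lambda v\in\cH_n$, where $\one_k^\perp v=0$ for all $k\geq1$. Then
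\[
\langle u,\nu_{n,r}\rangle=q^{rn}f_{\lambda,r}\,\langle u,\nu_{n,0}\rangle.
\]
\end{prop}

\begin{proof}
Put $\psi_n=\prod_{i=1}^n(q^i-1)$ and let $O_n$ be the object of dimension $n$ with $B=0$.
Its subobjects correspond to all subspaces of $V$.
So the formula $\ev(u)=u(O_n)/\psi_n$ defines an algebra homomorphism $\cH\to\CC$.
We have $\langle u,\nu_{n,0}\rangle=q^{-\binom n2}\ev(u)$.

The subobjects of dimension $k$ with quotient $O_{n-k}$ are the pairs $(A^{-1}U,U)$,
where $U\subset V$ has dimension $k$ and contains $\im B$.
Given such a $U$, there are $q^{\binom k2}\psi_r/\psi_{r-k}$ maps $I$ with image $U$,
and for each of them $q^{n(r-k)}$ maps $J$ with $IJ=B$. Therefore
\[
\nu_{n,r}=\sum_kq^{\binom k2+n(r-k)}\frac{\psi_r}{\psi_{r-k}}\,\one_k\,\nu_{n-k,0},
\]
where $0\leq k\leq\min(n,r)$. It follows that
\[
\langle u,\nu_{n,r}\rangle=q^{rn-\binom n2}\sum_{k=0}^rp^k\frac{\psi_r}{\psi_{r-k}}\ev(\one_k^\perp u).
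\]
The formula for $\Delta\one_k$ and the hypothesis on $v$ give $\one_k^\perp u=(g_k^\perp P_\lambda)\,v$.
By Lemma~\ref{lem-app} the last sum is thus $f_{\lambda,r}\ev(P_\lambda)\ev(v)=f_{\lambda,r}\ev(u)$.
\end{proof}

\subsection{Proof of Theorem~\ref{th-gf}}\label{ssec-pf-gf}

We use the following facts on the characters of the groups $\GL_n(\FF_Q)$ (see \cite[Chap.\,IV]{Ma} or \cite[\S\,9]{Ze}).
Write $\times$ for parabolic induction and $1_k$ for the trivial character of $\GL_k(\FF_Q)$.
The unipotent characters $\chi_\lambda=\det(1_{\lambda_i-i+j})$ are irreducible, and
\begin{equation}\label{eq-degree}
\frac{\chi_\lambda(1)}{|\GL_{|\lambda|}(\FF_Q)|}=\frac{Q^{a_\lambda}}{\prod_h(Q^h-1)}
\end{equation}
for an integer $a_\lambda$ independent of $Q$.
Call an irreducible character $\chi'$ \emph{reduced} if it occurs in no product $1_k\times\chi''$ with $k\geq1$.
Then $(\lambda,\chi')\mapsto\chi_\lambda\times\chi'$ is a bijection from the pairs with $\chi'$ reduced to all irreducible characters.

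Since $f_{\lambda,0}=1$, Lemma~\ref{lem-stable} reduces the theorem to an identity
\begin{equation}\label{eq-goal}
\cN_r=\Omega(t)\sum_\lambda w_\lambda f_{\lambda,r}\,t^{|\lambda|},
\end{equation}
where the series $\Omega(t)$ does not depend on $r$.

\subsubsection{The split torus}

Take $\phi=\mathrm{id}$ and $G=\GL_n(\FF_q)$.
Then $\cH_n$ is the space of class functions on $G$, the product of $\cH$ is parabolic induction, and $\chi_\lambda=P_\lambda$.
By Frobenius's formula, $\kappa$ is a commutator in $|G|\sum_\chi\chi(\kappa)/\chi(1)$ ways. Hence
\[
N_{n,r}=\sum_\chi\frac{|G|}{\chi(1)}\,\langle\chi,\nu_{n,r}\rangle.
\]
For $r=0$ each term is $1$. By Proposition~\ref{prop-Hall} the term of $\chi_\lambda\times\chi'$ is $q^{rn}f_{\lambda,r}$.
This proves~\eqref{eq-goal}.

\subsubsection{Rotations}\label{sssec-rot}

Let $\gamma$ be a rotation of order $m=2$, $3$, $4$ or $6$.
The quotient of $(\RR^2/\ZZ^2)\setminus\{0\}$ by $\gamma$ is a punctured sphere with cone points of orders
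$(m_1,\ldots,m_s)=(2,2,2)$, $(3,3)$, $(2,4)$ or $(2,3)$ respectively. In each case
\begin{equation}\label{eq-Euler}
1+m(1-s)+\sum_im/m_i=0.
\end{equation}
Its orbifold fundamental group
\[
\Pi=\langle c,c_1,\ldots,c_s\mid c_i^{m_i}=c\,c_1\cdots c_s=1\rangle
\]
maps onto $\ZZ/m$, with $c\mapsto1$ and $c_i\mapsto j_i$, where $j_i$ has order $m_i$.
The kernel can be identified with $\Gamma$ in such a way that $c^m=[\xi,\eta]$. We take for $\phi$ the conjugation by $c$.

(a) \emph{(Semilinear representations)}
Suppose that $F(\rho)=\rho\phi$. Then $\kappa=\rho(c^m)$ lies in $\GL_n(\FF_q)$,
and $\rho$ extends to a rational quadruple in $\nu_{n,r}(\kappa)$ ways.
By Lang's theorem $W=\{v\in\Bbbk^n:F^mv=\kappa v\}$ is an $\FF_{q^m}$-form of $\Bbbk^n$.
It is stable under $\rho(\Gamma)$ and $F$. Letting $c$ act by $F$, we get an action of $\Pi$ on $W$
in which an element with image $j\in\ZZ/m$ is $F^j$-semilinear.
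Conversely, given such an action, $\Bbbk\otimes W$ has a basis fixed by $F\otimes c$, and we recover $\rho$ up to $\GL_n(\FF_q)$.
This is an equivalence of groupoids.

Put $G=\GL_n(\FF_{q^m})$ and $\tilde G=G\rtimes\langle F\rangle$, where $F$ now has order $m$.
The same construction for $\langle c\rangle$ in place of $\Pi$ is Shintani's correspondence.
It is an equivalence between $\cA$ and the category of $\FF_{q^m}$-spaces with an $F$-semilinear bijection.
So $\cH_n$ becomes the space of $G$-invariant functions on the coset $GF$, with its usual scalar product, and
\[
N_{n,r}=\frac1{|G|}\sum\nu_{n,r}(c).
\]
Here the sum is over the $c\in GF$ and $c_i\in GF^{j_i}$ which satisfy the relations of $\Pi$.

(b) \emph{(Frobenius's formula)}
By Hilbert's Theorem~90, the relation $c_i^{m_i}=1$ says that $c_i$ is conjugate to $F^{j_i}$.
The irreducible characters of $\tilde G$ which do not vanish identically on $GF$
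are the extensions $\tilde\chi$ of the $F$-invariant irreducible characters $\chi$ of $G$.
Each $\chi$ has $m$ extensions. If we choose one for each $\chi$, their restrictions to $GF$ form an orthonormal basis of $\cH_n$.
Set
\[
Q_j=q^{\gcd(j,m)}\quad\text{and}\quad d_j(\tilde\chi)=\tilde\chi(F^j)/|\GL_n(\FF_{Q_j})|.
\]
Frobenius's formula for products of conjugacy classes in $\tilde G$ gives
\begin{equation}\label{eq-Frob}
N_{n,r}=\sum_\chi d_0(\tilde\chi)^{1-s}\prod_{i=1}^sd_{j_i}(\tilde\chi)\;\langle\tilde\chi,\nu_{n,r}\rangle.
\end{equation}
For $r=0$ the term of $\chi$ is $w(\chi):=d_1\,d_0^{1-s}\prod_id_{j_i}$, evaluated at $\tilde\chi$.

(c) \emph{(Evaluation of the terms)}
Define $\tilde\chi_1\times\tilde\chi_2$ by induction from $P\rtimes\langle F\rangle$,
where $P$ is the standard parabolic subgroup of type $(n_1,n_2)$.
Its value at an element of $\tilde G$ is a sum over the subspaces stable under that element.
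So on $GF$ it is the Hall product, and
\begin{equation}\label{eq-mult}
d_j(\tilde\chi_1\times\tilde\chi_2)=Q_j^{-n_1n_2}\,d_j(\tilde\chi_1)\,d_j(\tilde\chi_2).
\end{equation}

Let $\tilde\chi_\lambda$ be the determinant $\det(1_{\lambda_i-i+j})$ formed with this product.
It is an integral combination of permutation characters of $\tilde G$ on sets of flags.
Since $G$ and $\tilde G$ have the same orbits on pairs of flags, it has norm one, so it is an extension of $\chi_\lambda$.
Its restriction to $GF$ is $P_\lambda$.
Counting fixed flags, we see that $d_j(\tilde\chi_\lambda)$ is given by \eqref{eq-degree} with $Q=Q_j$.
The powers of $q$ cancel by \eqref{eq-Euler}, whence
\[
w(\chi_\lambda)=\prod_h\frac{(q^{mh}-1)^{s-1}}{(q^h-1)\prod_i(q^{mh/m_i}-1)}\,.
\]
Put $x=q^h$. The factor indexed by $h$ is the quotient by $(x-1)^2$ of
$(x+1)^2$, $x^2+x+1$, $x^2+1$ or $x^2-x+1$ for $m=2,3,4,6$ respectively. Thus $w(\chi_\lambda)=w_\lambda$.

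The character $\chi=\chi_\lambda\times\chi'$, with $\chi'$ reduced, is $F$-invariant if and only if $\chi'$ is.
We then choose $\tilde\chi=\tilde\chi_\lambda\times\tilde\chi'$.
By \eqref{eq-Euler} and \eqref{eq-mult} we have $w(\chi)=w_\lambda\,w(\chi')$.
As $\chi'$ is reduced, $\tilde\chi'$ is orthogonal in $\cH$ to every product $\one_k\tilde\chi''$ with $k\geq1$.
So Proposition~\ref{prop-Hall} applies, and the term of $\chi$ in \eqref{eq-Frob} is $q^{rn}f_{\lambda,r}\,w_\lambda\,w(\chi')$.
This proves~\eqref{eq-goal}.

\subsubsection{Reflections}

The two classes of reflections lift to the involutions $\phi_1$ and
$\phi_3\colon(\xi,\eta)\mapsto(\eta\xi\eta^{-1},\eta^{-1})$, both of which invert $[\xi,\eta]$.
Rational quadruples are then defined over $\FF_{q^2}$.
Write $\bar g=F(g)$, $G=\GL_n(\FF_{q^2})$ and $K=\GL_n(\FF_q)$.
Through $g=A+\vartheta B$ we identify $\cH_n$ with the space of $K$-bi-invariant functions on $G$.
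The scalar product is $|K|^{-2}\sum_gu(g)\overline{v(g)}$.

(a) \emph{(Counting quadruples)}
For $\phi_1$ the condition $F(\rho)=\rho\phi$ reads $Y=\bar X$, and we put $g=X\bar X$.
For $\phi_3$ it reads $\bar X=YXY^{-1}$ and $\bar Y=Y^{-1}$, and we put $g=X$.
In both cases $\kappa=g\bar g^{-1}$.
The remaining conditions are $\bar I=I$, $\bar J=-J\kappa^{-1}$ and $IJ=\kappa-1$.
They say that $I$ and $J_1=J\bar g/(\vartheta-\vartheta^q)$ are defined over $\FF_q$ and that $IJ_1=B$.
So they have $\nu_{n,r}(g)$ solutions.

The number of $\rho$ with given $g$ is $\pi(g)$, where $\pi$ is the permutation character of $G$ on $G/K$.
Indeed, for $\phi_3$ we are counting the semilinear involutions $Y^{-1}F$ which commute with $g$,
that is, the $\FF_q$-forms of $\FF_{q^2}^n$ stable under $g$.
For $\phi_1$ we are counting the $c\in GF$ with $c^2=g$, and Shintani's correspondence (Section~\ref{sssec-rot}) gives
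$|G|^{-1}\sum_c\chi(c^2)=|K|^{-1}\sum_{k\in K}\chi(k)$ for every class function $\chi$ on $G$.

By Gow's theorem \cite{Gow}, $\pi$ is the sum, with multiplicity one, of the irreducible characters $\chi$
such that $\chi(\bar g)=\overline{\chi(g)}$ for all $g$. Call these \emph{spherical}.
They are the $\chi_\lambda\times\chi'$ with $\lambda$ arbitrary and $\chi'$ reduced and spherical.
Their spherical functions $\omega_\chi(g)=|K|^{-1}\sum_{k\in K}\chi(gk)$ form an orthogonal basis of $\cH_n$, and
\begin{equation}\label{eq-sph}
N_{n,r}=\frac1{|K|}\sum_{g\in G}\pi(g)\,\nu_{n,r}(g)=\sum_{\chi\text{ spherical}}|K|\,\langle\omega_\chi,\nu_{n,r}\rangle.
\end{equation}
For $r=0$ each term is $\omega_\chi(1)=1$.

(b) \emph{(Spherical functions)}
These functions were determined by Henderson \cite{Hen}; see \cite{He} for the similar role
of Macdonald polynomials in the symplectic case. We give a direct argument for what we need.

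Let $v_1,v_2$ be spherical unit vectors in representations affording $\chi_1,\chi_2$.
In the induced representation, let $f$ be the function supported on $PK$ with $f(ak)=a(v_1\otimes v_2)$ for $a\in P$, $k\in K$.
The matrix coefficient $(gf,f)$ is a sum over the subspaces $U$ of dimension $n_1$ such that $U$ and $gU$ are defined over $\FF_q$,
and it equals the Hall product $(\omega_{\chi_1}\omega_{\chi_2})(g)$.
So $\omega_{\chi_1}\omega_{\chi_2}$ is a combination of the $\omega_\chi$ with $\chi$ occurring in $\chi_1\times\chi_2$.
It is not zero, since its value at $1$ is a Gaussian binomial coefficient.

For reduced spherical $\chi'$ it follows that $\one_k^\perp\omega_{\chi'}=0$ for $k\geq1$,
and that $\omega_{\chi_\lambda\times\chi'}$ is a multiple of $\omega_{\chi_\lambda}\omega_{\chi'}$.
It also follows that $g_\mu=\one_{\mu_1}\one_{\mu_2}\cdots$ is a combination of the $\omega_{\chi_\lambda}$
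with $\lambda\geq\mu$ in the dominance order.
Comparing dimensions, we see that the $g_\mu$ with $\mu\geq\lambda$ span the same space as the $\omega_{\chi_\mu}$ with $\mu\geq\lambda$,
and likewise for $\mu>\lambda$.
The orthogonal family $(P_\mu)$ has the same property, because $(g_\mu)$ is dual to the monomial basis.
Hence $\omega_{\chi_\lambda}$ is a multiple of $P_\lambda$.

By Proposition~\ref{prop-Hall}, the term of $\chi_\lambda\times\chi'$ in \eqref{eq-sph} is $q^{rn}f_{\lambda,r}$.
This proves \eqref{eq-goal} in the last case, and with it Theorem~\ref{th-gf}.

\subsection{Proof of Theorem~\ref{th-coeff}}\label{ssec-pf-coeff}

From now on $\gamma=1$, so that $b=p$ and $w_\lambda=1$.
For a function $\varphi$ on partitions put $\langle\varphi\rangle=(t;t)_\infty\sum_\lambda\varphi(\lambda)\,t^{|\lambda|}$.
By Theorem~\ref{th-gf} and \eqref{def-f}, it suffices to show that $D_{n,j}(q)$ is the coefficient of $t^nz^j$ in $\langle R_\lambda(z)\rangle$.

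Telescoping along the columns gives $R_\lambda(z)=\prod_{j\geq1}(1-zq^{j-\lambda'_j})/(1-zq^j)$,
where $\lambda'$ is the conjugate partition.
The sets $\{j-\lambda'_j\}_{j\geq1}$ and $\{\lambda_i-i+1\}_{i\geq1}$ are complementary in $\ZZ$ (see \cite[I\,(1.7)]{Ma}). Hence
\begin{equation}\label{eq-R}
R_\lambda(z)=\frac{(z;p)_\infty}{\prod_{i\geq1}(1-zq^{\lambda_i-i+1})}
=\prod_{(i,i)\in\lambda}\frac{1-zq^{i-\lambda'_i}}{1-zq^{\lambda_i-i+1}}\,.
\end{equation}
Let $S_\lambda$ be the set of exponents of $q$ in the last product.
By Frobenius's parametrization of partitions, $S_\lambda$ runs over the finite subsets of $\ZZ$
with as many positive as non-positive elements, and $|\lambda|=\sum_{m\in S_\lambda}|m|$. Put
\[
(v_m,y_m)=\begin{cases}
\bigl(wt^m,\;-\sum_{e\geq1}z^eq^{em}\bigr)&\text{if }m>0,\\
\bigl(w^{-1}t^{|m|},\;zq^m\bigr)&\text{if }m\leq0.
\end{cases}
\]
Then $R_\lambda(z)=\prod_{m\in S_\lambda}(1-y_m)$. So $\sum_\lambda R_\lambda(z)\,t^{|\lambda|}$ is the constant term in $w$ of
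\[
\prod_{m\in\ZZ}\bigl(1+(1-y_m)v_m\bigr)
=\prod_{m\in\ZZ}(1+v_m)\,\prod_{m\in\ZZ}\Bigl(1+y_m\sum_{k\geq1}(-v_m)^k\Bigr).
\]
Here we work with power series in $t$ and $z$ whose coefficients are Laurent series in $w^{-1}$.
By Jacobi's triple product identity,
\[
(t;t)_\infty\prod_{m\in\ZZ}(1+v_m)=\sum_{\ell\in\ZZ}w^{-\ell}\,t^{\ell(\ell-1)/2}.
\]
The other product expands as a sum over all configurations, each of which contributes
\[
\mathrm{sign}\cdot w^\ell\,t^{\sum k_i|m_i|}\,z^{\sum e_i}\,q^{\sum e_im_i}.
\]
Taking the constant term in $w$ gives the assertion.

\subsection{Proof of Theorem~\ref{th-pos}}

(a) At $q=1$ we have $R_\lambda(z)=1$, so $q-1$ divides $D_{n,j}(q)$ for $j\geq1$. By Theorem~\ref{th-coeff},
\[
P_{n,r}(q)=q^{rn-r}\sum_{j=1}^r\frac{D_{n,j}(q)}{q-1}\prod_{i=1}^{j-1}(1-q^{i-r}).
\]
This lies in $\ZZ[q,q^{-1}]$, hence in $\ZZ[q]$ since $C_{n,r}(q)$ does.
At $q=1$ only the term $j=1$ survives. Thus $P_{n,r}(1)=P_{n,1}(1)$, which is $\sigma(n)$ by \cite{KR1}.

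(b) Put $W_\lambda(x)=\sum_{i\geq1}x^{\lambda_i-i+1/2}$. By \eqref{def-f} and \eqref{eq-R},
\begin{equation}\label{eq-fh}
f_{\lambda,r}=(p;p)_r\,h_r(q^{\lambda_1},q^{\lambda_2-1},q^{\lambda_3-2},\ldots),
\end{equation}
where $h_r$ is the complete symmetric function. For $r=2$ we deduce that
\[
P_{n,2}(q)=q^{2n-2}\,[t^n]\,\frac{\langle W_\lambda(q)^2\rangle+\langle W_\lambda(q^2)\rangle}2\,.
\]
Let $\Theta(x)=(x^{1/2}-x^{-1/2})(xt;t)_\infty(t/x;t)_\infty/(t;t)_\infty^2$ and $\Theta'=x\,d\Theta/dx$.
The one-point and two-point cases of the theorem of Bloch and Okounkov \cite[Th.\,0.5]{BO} give
\[
\langle W_\lambda(q^2)\rangle=\frac1{\Theta(q^2)}\quad\text{and}\quad
\langle W_\lambda(q)^2\rangle=\frac{2\,\Theta'(q)}{\Theta(q)\,\Theta(q^2)}\,.
\]
We expand these with Kronecker's identity (see \cite[\S\,3]{Za})
\[
-\frac{\Theta(xy)}{\Theta(x)\Theta(y)}=\frac{1-xy}{(1-x)(1-y)}+\sum_{k,l\geq1}(x^ky^l-x^{-k}y^{-l})\,t^{kl}.
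\]
Since $\Theta(1/y)=-\Theta(y)$, the left-hand side equals $\langle W_\lambda(q^2)\rangle$ at $(x,y)=(q^2,q^{-1})$.
Its image under $y\,\partial/\partial y$ equals $\langle W_\lambda(q)^2\rangle$ at the same point. Therefore
\[
P_{n,2}(q)=q^{2n-2}\sum_{kl=n}\Bigl(\frac{l+1}2\,q^{2k-l}+\frac{l-1}2\,q^{l-2k}\Bigr).
\]
It remains to set $(d,e)=(2k,l)$ in the first term and $(d,e)=(l,2k)$ in the second.

(c) Non-negativity holds for $r=1$ by \cite[Th.\,1.2]{KR2} and for $r=2$ by (b).
A direct count of quadruples gives $P_{1,r}(q)=q^{r-1}$.

Now let $r\geq3$ and $n\geq2$. The quotient $C_{n,r}(q)/q^{rn}$ is the sum of $f_{(n),r}$
and of an integral combination of the $f_{\lambda,r}$ with $\lambda_1<n$.
Expand these in powers of $p$. By \eqref{eq-fh} the latter are $O(q^{rn}p^r)$,
while $f_{(n),r}=q^{rn}(p;p)_r\bigl(1+O(p^{n+1})\bigr)$. Hence
\[
P_{n,r}(q)=q^{2rn-r-1}\bigl(1-p^2+O(p^3)\bigr),
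\]
which has a negative coefficient.

\section{Growth and roots of unity}\label{sec-growth}

We draw two more consequences of Theorem~\ref{th-coeff}.

\subsection{Growth of the coefficients}

By Theorem~\ref{th-zeta}, the number of zeros and poles of the zeta function of $H_{n,r}$, counted with multiplicities,
is the sum of the absolute values of the coefficients of $C_{n,r}(q)$. The next result shows that it is $n^{r-1+o(1)}$.

\begin{theorem}\label{th-growth}
Fix $r\geq1$ and $\delta>0$, and let $n\to\infty$.

(a) The sum of the absolute values of the coefficients of $C_{n,r}(q)$ is $O(n^{r-1+\delta})$.

(b) If $r\geq2$, the coefficient of $q^{(r+1)n-r(r-1)/2}$ in $C_{n,r}(q)$ is
\[
\frac{n^{r-1}}{r!\,(r-1)!}+O(n^{r-2+\delta}).
\]
\end{theorem}

\begin{proof}
(a) We show by induction on $s\geq1$ that there are $O(n^{s-1+\delta})$ configurations
of size $n$ and order at most $r$ which consist of $s$ triples.
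The $e_i$ are bounded. With $x_i=|2m_i-1|$ the size condition reads $2n=\ell^2+\sum_ik_ix_i$.
So there are $O((n\log n)^{s-1})$ choices for the first $s-1$ triples.
If $\ell'$ is their contribution to $\ell$, then
\[
2n-\ell'^2-\sum_{i<s}k_ix_i=k_s(k_s\pm2\ell'+x_s).
\]
Thus $m_s$ is determined by $k_s$ and the sign.
If the left-hand side is not zero, the divisor bound leaves $O(n^{\delta/2})$ choices for $k_s$.
If it is zero, then $s\geq2$ and the first $s-1$ triples form a configuration of size $n$.
There are $O(n^{s-2+\delta})$ of these, and at most $2n$ choices for $k_s$.

(b) By the proof of (a), the configurations with fewer than $r$ triples contribute $O(n^{r-2+\delta})$.
The other relevant ones have $r$ triples, all $e_i=1$, and exponent $n+O(1)$. For them the sum of non-negative terms
\[
n-\sum_im_i=\frac{\ell(\ell-1)}2+\sum_i(k_i|m_i|-m_i)
\]
is bounded. Call a triple \emph{ordinary} if $m_i>0$ and $k_i=1$.
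The other triples with $m_i\neq0$ are bounded. Since $\ell$ is bounded, so is a triple with $m_i=0$.

If some triple is not ordinary, there remain at most $r-1$ positive integers $m_i$ with sum $n+O(1)$, which gives $O(n^{r-2})$ configurations.
If all triples are ordinary, the configuration is a partition of $n-r(r-1)/2$ into $r$ distinct parts.
Its sign is $+1$ and its exponent is $n-r(r-1)/2$.
The number of such partitions is $n^{r-1}/(r!\,(r-1)!)+O(n^{r-2})$,
and the factor $(p;p)_r$ which multiplies $D_{n,r}(q)$ has constant term $1$.
\end{proof}

\subsection{Values at roots of unity}

Let $\omega$ be a root of unity of order $d$, and let $r_0$ be the remainder of $r$ modulo $d$.
At $q=\omega$ the terms with $j>r_0$ in Theorem~\ref{th-coeff} vanish, and the others depend only on $r_0$.
Hence, for $n\geq1$,
\[
C_{n,r}(\omega)=\begin{cases}0&\text{if }r_0=0,\\ C_{n,r_0}(\omega)&\text{otherwise.}\end{cases}
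\]
The values of $C_n(q)$ at roots of unity of order $d=2,3,4,6$ found in \cite{KR2} are thus valid in every rank $r\equiv1\pmod d$.
For example, if $r$ is odd, then $C_{n,r}(-1)$ counts the pairs $(x,y)\in\ZZ^2$ with $x^2+y^2=n$.
Theorem~\ref{th-pos}\,(b) gives the values for $r\equiv2\pmod d$.

\appendix

\section{On an identity for Macdonald polynomials}\label{sec-app}

We keep the notation of Section~\ref{ssec-Hall}. On $\Lambda$ the homomorphism $\ev$ is given by $\ev(g_n)=1/\psi_n$.
The following identity is closely related to Okounkov's binomial formula \cite{Ok}.
We derive it from the symmetry of Macdonald polynomials.

\begin{lemma}\label{lem-app}
For every partition $\lambda$ and every $r\geq0$,
\[
\sum_{k=0}^rp^k\frac{\psi_r}{\psi_{r-k}}\ev(g_k^\perp P_\lambda)=f_{\lambda,r}\ev(P_\lambda).
\]
\end{lemma}

\begin{proof}
Regard $p=1/q$ and $b$ as independent variables. Both sides are rational functions, regular for $0<|p|,|b|<1$.
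We shall prove that the rational functions $A_k=\ev(g_k^\perp P_\lambda)/\ev(P_\lambda)$ satisfy
\begin{equation}\label{eq-Newton}
R_\lambda(z)=\sum_{k=0}^{|\lambda|}\frac{A_k\,q^{\binom k2}z^k}{(1-qz)\cdots(1-q^kz)}\,.
\end{equation}
This implies the lemma. Indeed, divide by $(z;p)_\infty$ and use Euler's expansion of $1/(q^kz;p)_\infty$. Then \eqref{def-f} gives
\[
f_{\lambda,r}=\sum_{k=0}^rA_k\,q^{\binom k2+k(r-k)}\frac{(p;p)_r}{(p;p)_{r-k}}=\sum_{k=0}^rA_k\,p^k\frac{\psi_r}{\psi_{r-k}}\,.
\]

To prove the rational identity \eqref{eq-Newton} we may take $p$ and $b$ real and $>1$, so that $0<q<1$.
The definition of the $g_m$ then reads
\begin{equation}\label{eq-g}
\sum_{m\geq0}g_m(x)\Bigl(\frac{pw}b\Bigr)^m
=\exp\Bigl(\sum_{k\geq1}\frac{1-b^{-k}}{1-q^k}\,\frac{w^k}k\sum_ix_i^k\Bigr)
=\prod_i\frac{(wx_i/b;q)_\infty}{(wx_i;q)_\infty}\,.
\end{equation}
At the point $x_\lambda=(p^{\lambda_i}b^{1-i})_{i\geq1}$ the product equals
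\begin{equation}\label{eq-g2}
\frac1{(w;q)_\infty}\prod_{(i,j)\in\lambda}\frac{1-wp^jb^{-i}}{1-wp^jb^{1-i}}=\frac{b^{-|\lambda|}R_\lambda(1/w)}{(w;q)_\infty}\,.
\end{equation}
In particular $(p/b)^mg_m(x_\emptyset)=1/(q;q)_m$, so $\ev$ is the evaluation at $-(p/b)\,x_\emptyset=(-pb^{-i})_{i\geq1}$.
By the principal specialization formula \cite[VI.6]{Ma}, $\ev(P_\lambda)\neq0$.

The operator $\sum_ky^kg_k^\perp$ adjoins the variable $y$ to a symmetric function. By homogeneity, for every $m\geq0$,
\[
\sum_kA_k(-p^{m+1})^k=b^{|\lambda|}\,\frac{P_\lambda(x_{(m)})}{P_\lambda(x_\emptyset)}
=b^{|\lambda|}\,\frac{g_m(x_\lambda)}{g_m(x_\emptyset)}\,.
\]
The second equality is the symmetry
$P_\lambda(x_\mu)/P_\lambda(x_\emptyset)=P_\mu(x_\lambda)/P_\mu(x_\emptyset)$ of \cite[VI\,(6.6)]{Ma},
in the limit of infinitely many variables. It is applied to $\mu=(m)$, for which $P_\mu$ is a multiple of $g_m$.
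Multiply by $w^m/(q;q)_m$ and sum over $m$. By \eqref{eq-g} and \eqref{eq-g2} we obtain
\[
\sum_k\frac{A_k(-p)^k}{(wp^k;q)_\infty}=\frac{R_\lambda(1/w)}{(w;q)_\infty}\,.
\]
Multiplying by $(w;q)_\infty$ and putting $w=1/z$ yields \eqref{eq-Newton}.
\end{proof}

\end{document}
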